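\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\sloppy

\title[The number of group gradings]{The number of group gradings on a finite dimensional algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

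\begin{abstract}
We prove that an $n$-dimensional algebra over an algebraically closed field of characteristic zero has at most $\exp(Cn\log^4n)$ group gradings up to equivalence, where $C$ is an absolute constant. The algebra need not be associative, and the gradings by all groups, abelian or not, are counted together. The exponent is optimal up to logarithmic factors, and this is already seen on structural matrix algebras. As a consequence, the $G$-gradings on any such algebra are classified, for all groups $G$ at once, by the orbits of finitely many finite groups.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Group gradings are a basic tool in Ring Theory, in Lie Theory and in the Representation Theory of algebras, where they appear as Galois coverings. This paper determines, up to logarithmic factors in the exponent, how many of them an algebra of given dimension can have.

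Let $k$ be a field. By an algebra we mean a vector space $A$ with a bilinear product; no identities are assumed. If $G$ is a group, with neutral element $e$, a $G$-grading on $A$ is a decomposition $A=\bigoplus_{g\in G}A_g$ with $A_gA_h\subseteq A_{gh}$. Two $G$-gradings are isomorphic if some automorphism of $A$ takes one to the other and preserves degrees. Two gradings, possibly by different groups, are equivalent if some automorphism takes the non-zero components of one to the non-zero components of the other. A group grading is fine if no group grading refines it properly. We refer to \cite{ek} for these notions.

The problem of finding all gradings on a matrix algebra, and on its subalgebras, has been studied one class of algebras at a time. Full matrix algebras were treated in \cite{bsz} and \cite{bz}, upper triangular matrices in \cite{vz}, and upper block triangular matrices in \cite{yas}. Be\c{s}leag\u{a} and D\u{a}sc\u{a}lescu \cite{bd} considered the structural matrix algebra $M(\rho,k)$ of a preorder $\rho$, spanned by the matrix units $e_{ij}$ with $i\rho j$, and classified the gradings which come from graded flags by the orbits of a group action. When $\rho$ is a partial order, arbitrary gradings were described in \cite{ssy}, \cite{dsy} and \cite{hs}. Gradings on some of these algebras were counted in \cite{kps} and \cite{dp}. For an arbitrary finite dimensional algebra, Elduque and Kochetov \cite{almost} reduced the classification up to isomorphism to that of the almost fine gradings up to equivalence. It is then natural to ask whether such a list is always finite, and how long it can be. For abelian groups one can use algebraic groups, since a grading is then the weight decomposition of a diagonalizable subgroup of $\Aut(A)$. A grading by a non-abelian group need not be given by automorphisms at all.

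Assume that $k$ is algebraically closed of characteristic zero, and let $\gamma(n)$ be the supremum, over all $n$-dimensional algebras, of the number of equivalence classes of group gradings. Our main result is that
\begin{equation}\label{main}
(1-o(1))\,n\log n\ \leq\ \log\gamma(n)\ \leq\ C\,n\log^4n\qquad(n\geq 2)
\end{equation}
for an absolute constant $C$. Thus $\gamma(n)=\exp(n^{1+o(1)})$. A decomposition of $A$ depends on about $n^2$ parameters, so a direct application of B\'ezout's theorem leads to an exponent of order $n^2$. The main work consists in showing that, after a suitable automorphism, any grading can be recovered from the product and from $O(n\log^2n)$ real numbers by one rational formula of moderate degree.

In Section \ref{srigid} we show that gradings cannot be deformed. This uses Richardson's tangent space argument \cite{rich}, and it already gives finiteness. The closest earlier statement that we know is due to Conti and Rossi \cite[Corollary 3.7]{cr}: a nilpotent Lie algebra has at most countably many inequivalent nice bases. In Section \ref{sinner} we make finitely many gradings orthogonal for one inner product. This auxiliary result replaces the conjugacy of maximal compact subgroups; its proof combines Cartan's center of mass with the convexity argument of Kempf and Ness \cite{kn}. Section \ref{sformulas} fixes the meaning of a formula with few parameters. The heart of the proof is Section \ref{soperators}, where a homogeneous basis of a space of operators is recovered from a few of its elements and a few vectors on which they act. The idea of fixing a small amount of data and letting the structure determine the rest comes from the individualization method for graphs and tensors, see \cite{babai} and \cite{sun}. The difficulty here is that the data must be homogeneous, so they cannot be taken generic. The upper bound in \eqref{main} is proved in Section \ref{supper}.

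In Section \ref{sclass} we deduce a classification of the $G$-gradings on any finite dimensional algebra by finitely many orbit sets, and we obtain the lower bound in \eqref{main} from good gradings on structural matrix algebras. We also show that the largest number of fine gradings is $\exp(n^{1+o(1)})$, and that finiteness fails over $\mathbb Q$, in positive characteristic, and for semigroups. We do not know whether $\log^4n$ can be replaced by $\log n$ in \eqref{main}.

Until Theorem \ref{upper} the field is $\CC$, and $n\geq2$. All constants implied by the $O$-notation are absolute. Inner products are linear in the first variable, and tensors and operators carry the Hilbert--Schmidt norm. A grading of a Hermitian space is orthogonal if its components are pairwise orthogonal.

\section{Rigidity of gradings}\label{srigid}

Let $A$ be an $n$-dimensional algebra, with product $\mu\in E=\Hom(A\otimes A,A)$. The group $\GL(A)$ and its Lie algebra act on $E$ by
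$$u\cdot\nu=u\nu(u^{-1}\otimes u^{-1}),\qquad f\cdot\nu=f\nu-\nu(f\otimes1)-\nu(1\otimes f).$$
The stabilizer of $\mu$ is $\Aut(A)$. Since the characteristic is zero, its Lie algebra is $\Der(A)=\{f\mid f\cdot\mu=0\}$.

Let $p=(p_1,\ldots,p_n)$ be a tuple of orthogonal idempotents of $\End(A)$ with sum $1$, some of which may be zero. For $\alpha=(a,b,c)$, the $\alpha$-block of $\nu\in E$ is $\nu_\alpha=p_c\nu(p_a\otimes p_b)$. Two triples are called adjacent if they differ in exactly one place. Let $\mathcal X\subseteq\End(A)^n$ be the set of those $p$ for which
$$\mu_\alpha\otimes\mu_\beta=0\quad\text{whenever $\alpha$ and $\beta$ are adjacent.}$$
It is an algebraic set defined by equations of degree at most $6$, and $\Aut(A)$ acts on it by conjugation. In a relation $gh=l$ in a group, any two of the elements determine the third. Hence a group grading gives a point of $\mathcal X$ once its non-zero components are numbered. Points coming from inequivalent gradings lie in different orbits.

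\begin{proposition}\label{rigid}
The orbits of $\Aut(A)$ on $\mathcal X$ are open and closed. In particular, $A$ has finitely many group gradings up to equivalence.
\end{proposition}

\begin{proof}
Fix $p\in\mathcal X$ and take all blocks with respect to $p$. Let $\Sigma=\{\alpha\mid\mu_\alpha\neq0\}$, and let $\Sigma'$ be the set of triples adjacent to some element of $\Sigma$. Then $\Sigma\cap\Sigma'=\varnothing$. Put
$$Z=\{u\in\GL(A)\mid (u\cdot\mu)_\beta=0\text{ for any }\beta\in\Sigma'\}.$$
If $L$ is the centralizer of $p$ in $\GL(A)$, then $L\Aut(A)\subseteq Z$.

Let $f$ be tangent to $Z$ at $1$, so that $(f\cdot\mu)_\beta=0$ for $\beta\in\Sigma'$. Write $f=f_0+f_1$ with $f_0=\sum_ap_afp_a\in\operatorname{Lie}L$. The non-zero blocks of $f_0\cdot\mu$ have indices in $\Sigma$, and those of $f_1\cdot\mu$ have indices in $\Sigma'$. Therefore $f_1\cdot\mu=0$, and the tangent space of $Z$ at $1$ is contained in $\operatorname{Lie}L+\Der(A)$. This space is tangent to $L\Aut(A)$, which is an orbit of $L\times\Aut(A)$, hence smooth and locally closed. It follows that $Z$ is smooth at $1$ and coincides with $L\Aut(A)$ near $1$.

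Choose an open neighborhood $\Omega$ of $1$ in $\GL(A)$ such that $Z\cap\Omega\subseteq L\Aut(A)$, and $(u\cdot\mu)_\alpha\neq0$ for $u\in\Omega$, $\alpha\in\Sigma$. Ranks of idempotents are locally constant, so the tuples $u^{-1}pu$ with $u\in\Omega$ form a neighborhood of $p$ among all tuples of orthogonal idempotents with sum $1$. If such a tuple lies in $\mathcal X$, then $u\in Z\cap\Omega$, so the tuple lies in the $\Aut(A)$-orbit of $p$. Thus all orbits are Zariski open. They are then closed as well, and finite in number.
\end{proof}

\section{A common inner product}\label{sinner}

Let $\Delta$ be a group grading of a vector space $V$, with projections $p_g$, and let $E=\Hom(V\otimes V,V)$. We define
$$P_\Delta(f)=\sum_gp_gfp_g,\qquad\pi_\Delta(\nu)=\sum_{g,h}p_{gh}\nu(p_g\otimes p_h)$$
for $f\in\End(V)$ and $\nu\in E$. The map $\pi_\Delta$ is a projection onto the space $W_\Delta$ of products for which $\Delta$ is an algebra grading, and it is an orthogonal projection if $\Delta$ is orthogonal. The computation with blocks in the previous proof gives
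\begin{equation}\label{projection}
\pi_\Delta(f\cdot\nu)=P_\Delta(f)\cdot\nu\qquad\text{for any }\nu\in W_\Delta.
\end{equation}
For a family of gradings $\Delta_i$ we write $P_i$, $\pi_i$ and $W_i$.

\begin{lemma}\label{center}
Let $\Delta_1,\ldots,\Delta_N$ be group gradings of $V=V^1\oplus\ldots\oplus V^r$. Assume that each $V^a$ is a simple module over the algebra generated by the projections of all these gradings. Then there are an inner product $h$ on $V$ and self-adjoint operators $f_1,\ldots,f_N$, preserving each $V^a$, such that the gradings $e^{f_i}\Delta_i$ are orthogonal and $f_i\cdot\nu=0$ for any $\nu\in W_1\cap\ldots\cap W_N$.
\end{lemma}

\begin{proof}
We first work on one $V^a$. Its inner products form a symmetric space, in which the geodesic from $h$ to $h'$ is $s\mapsto h(e^{sf}\cdot,e^{sf}\cdot)$, $0\leq s\leq1$, for a unique $h$-self-adjoint $f$, and $\operatorname{dist}(h,h')^2=\tr f^2$. We minimize $\sum_i\operatorname{dist}(h,h_i)^2$ over all $h,h_1,\ldots,h_N$ such that $\Delta_i$ is $h_i$-orthogonal. After a simultaneous rescaling we may assume that $\det h=1$ in a fixed basis. Along a minimizing sequence the distances are bounded, so all the projections have bounded $h$-norm. They generate $\End(V^a)$ by Burnside's theorem, hence the matrix units have bounded $h$-norm. This bounds $\tr h\cdot\tr h^{-1}$. So $h$ stays in a compact set, and the minimum is attained.

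At a minimum write $h_i=h(e^{f_i}\cdot,e^{f_i}\cdot)$. Varying $h$ gives $\sum_if_i=0$. Varying $h_i$ gives $\tr(f_ix)=0$ for any $h_i$-self-adjoint $x$ which preserves the components of $\Delta_i$; thus $P_i(f_i)=0$. Now take orthogonal direct sums over $a$, keeping the notation. Then $e^{f_i}\Delta_i$ is $h$-orthogonal.

Let $\nu\in\bigcap_iW_i$ and $\varphi_i(s)=\|e^{sf_i}\cdot\nu\|_h^2$. This function is convex, and strictly convex unless $f_i\cdot\nu=0$. By \eqref{projection},
$$\varphi_i'(1)=2\langle f_i\cdot\nu,\nu\rangle_{h_i}=2\langle\pi_i(f_i\cdot\nu),\nu\rangle_{h_i}=0,$$
so $\varphi_i'(0)\leq0$. But $\sum_i\varphi_i'(0)=0$, since $\sum_if_i=0$. Hence $\varphi_i'(0)=\varphi_i'(1)$, and $f_i\cdot\nu=0$.
\end{proof}

\begin{proposition}\label{inner}
Let $\Gamma_1,\ldots,\Gamma_N$ be group gradings on a finite dimensional algebra $A$. Then $A$ has an inner product for which each $\Gamma_i$ is isomorphic to an orthogonal grading.
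\end{proposition}

\begin{proof}
Let $A=F^1\supset\ldots\supset F^{r+1}=0$ be a composition series over the algebra generated by the projections of all $\Gamma_i$. Choose subspaces $V^a$ with $F^a=V^a\oplus F^{a+1}$. Let $\mathfrak u=\{f\mid f(F^a)\subseteq F^{a+1}\text{ for any }a\}$ and $U=1+\mathfrak u$. Each $F^a$ is $\Gamma_i$-graded, so there is $u_i\in U$ such that all $V^a$ are graded for $\Delta_i=u_i\Gamma_i$. Put $\mu_i=u_i\cdot\mu\in W_i$. The gradings $\Delta_i$ satisfy the hypothesis of Lemma \ref{center}; let $h$ and $f_i$ be as in that lemma.

We will change each $\mu_i$ by an element of $U$ preserving $\Delta_i$, so that all $\mu_i$ become equal to one product $\mu'$. This is enough. Indeed, each $e^{f_i}$ is then an automorphism of $(A,\mu')$, and $(A,\mu,\Gamma_i)\simeq(A,\mu',\Delta_i)\simeq(A,\mu',e^{f_i}\Delta_i)$.

Write $E=\bigoplus_jE_j$, where $\Hom(V^a\otimes V^b,V^c)$ has weight $c-a-b$. The elements of $\mathfrak u$ strictly raise the weight, while $\pi_i$ and $f_i$ preserve it. Suppose that the $\mu_i$ have the same components of weight less than $j$, and let $\nu\in\bigcap_iW_i$ be the sum of these components. Define
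$$\mathfrak s=\{f\in\mathfrak u\mid f\cdot\nu\in E_{\geq j}\},\qquad D=\{(f\cdot\nu)_j\mid f\in\mathfrak s\}\subseteq E_j.$$
We have $\mu_i=e^f\cdot\mu_1$ for some $f\in\mathfrak u$. The unipotent map $e^f$ fixes the class of $\nu$ in $E/E_{\geq j}$, so $f\in\mathfrak s$, and $(\mu_i-\mu_1)_j=(f\cdot\nu)_j\in D$. Thus $(\mu_i)_j=t+d_i$, where $d_i\in D$, and $t\in D^\perp\subseteq E_j$ does not depend on $i$.

By \eqref{projection}, $P_i(\mathfrak s)\subseteq\mathfrak s$ and $\pi_i(D)\subseteq D$. Since $f_i\cdot\nu=0$, we have $f_i\cdot(f\cdot\nu)=[f_i,f]\cdot\nu$, so $D$ is also stable under $f_i$. Hence $D$ is stable under the self-adjoint operators $f_i$ and $e^{f_i}\pi_ie^{-f_i}$. Then so is $D^\perp$, which is therefore stable under $\pi_i$. As $\pi_i$ fixes $t+d_i$, it fixes $d_i$. By \eqref{projection} again, $d_i=(f\cdot\nu)_j$ for some $f\in\mathfrak s$ with $P_i(f)=f$. Replacing $\mu_i$ by $e^{-f}\cdot\mu_i$ keeps the lower components and turns the component of weight $j$ into $t$. We conclude by induction on $j$.
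\end{proof}

\section{Formulas with few parameters}\label{sformulas}

We will deal with $N$ gradings at the same time, so our objects will depend on an index $i\in\{1,\ldots,N\}$, which is usually omitted. An object is called fixed if it does not depend on $i$; it may depend on the whole family of gradings. Complex spaces are regarded as real ones, with fixed orthonormal bases. A subspace is represented by its orthogonal projection. Lists have length $n^{O(1)}$, and they are completed with zeros when the length depends on $i$.

\begin{definition}
A formula of degree at most $d$ is a quotient $P/Q$ of a real polynomial map by a real polynomial, both of degree at most $d$. It is defined where $Q\neq0$. We say that the data $(w_i)$ are obtained from the data $(z_i)$ in one step with $m$ parameters if there are a fixed formula $\varphi$ of degree $n^{O(1)}$ and vectors $\xi_i\in\RR^m$ such that $\varphi(z_i,\xi_i)$ is defined and equal to $w_i$ for any $i$.
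\end{definition}

Fixed objects can be used as coefficients, and a step may use the results of all earlier steps. If $O(1)$ steps are performed in succession, or $n^{O(1)}$ steps are performed side by side, the result is again a step. A succession of $\delta$ steps is a formula of degree $n^{O(\delta)}$. In all cases the numbers of parameters add.

\begin{lemma}\label{steps}
In spaces of dimension $n^{O(1)}$, each of the following can be done in one step.\\
{\rm(1)} With one parameter: applying one of $n^{O(1)}$ fixed formulas of degree $n^{O(1)}$, the choice depending on $i$. In particular, one can select an item from a list.\\
{\rm(2)} With one parameter: obtaining the kernel or the image of a linear map.\\
{\rm(3)} With $O(M)$ parameters: obtaining prescribed vectors $x_j\in E_j$ from a list of subspaces $E_j$ with $\sum_j\dim E_j\leq M$.\\
{\rm(4)} With $O(n)$ parameters, in a graded space of dimension $O(n)$: given a list of homogeneous vectors, and a list of real linear operators which take homogeneous vectors to homogeneous vectors, obtaining a homogeneous basis of the smallest real subspace which contains the vectors and is stable under the operators.
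\end{lemma}

\begin{proof}
(1) Let $\ell_1,\ldots,\ell_r$ be the Lagrange polynomials for the nodes $1,\ldots,r$. The choice among the formulas $P_a/Q_a$ is made by $\sum_a\ell_a(\xi)P_a/\sum_a\ell_a(\xi)Q_a$.

(2) If the characteristic polynomial of $T^*T$ is $s^a\chi(s)$ with $\chi(0)\neq0$, then $\chi(T^*T)/\chi(0)$ is the projection onto $\Ker T$. For each $a$ this is a formula in $T$, and we apply (1). The image of $T$ is $(\Ker T^*)^\perp$.

(3) The vector $x_j$ is a combination of $\dim E_j$ columns of the projection onto $E_j$. Each of the $O(M)$ terms needed is described by an index $j$, a column number and a coefficient.

(4) The subspace has a basis $b_1,b_2,\ldots$ in which each member is either one of the given vectors or the image of an earlier member under one of the operators. We select $b_j$ with one parameter. It is then a polynomial of degree $n^{O(1)}$ in the data and in this parameter, and of degree at most one in $(b_1,\ldots,b_{j-1})$. Hence the degrees grow additively with $j$ and remain $n^{O(1)}$.
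\end{proof}

\section{Homogeneous bases in spaces of operators}\label{soperators}

Let $X,B,C$ be fixed Hermitian spaces of dimension at most $n$, and let $x\mapsto L_x$ be a fixed linear map from $X$ to $\Hom(B,C)$. In this section we assume that $L$ is \emph{balanced}, by which we mean that
$$\|L_x\|=\|x\|\ \text{ for any }x,\qquad\sum_yL_y^*L_y\leq1,\qquad\sum_yL_yL_y^*\leq1,$$
where $y$ runs over an orthonormal basis of $X$. A $G$-grading of $L$ consists of orthogonal $G$-gradings of $X,B,C$ such that $L_x(B_h)\subseteq C_{gh}$ for $x\in X_g$. Our goal is to obtain a homogeneous basis of $X$ with few parameters.

We will use twice the following observation of Flanders \cite{flanders}: if $T$ has maximal rank in a linear space of operators, then any $T'$ in this space maps $\Ker T$ into $\im T$. Otherwise $T+sT'$ would have larger rank for small $s\neq0$. The first lemma says that the cost of a vector $x$ is roughly the rank of $L_x$.

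\begin{lemma}\label{lowrank}
Any list $x_1,\ldots,x_l\in X$ with $l\leq n$ and $\sum_j\rk L_{x_j}\leq M$ can be obtained in $O(\log n)$ steps with $O((n+M)\log n)$ parameters.
\end{lemma}

\begin{proof}
For $x\in X$ let $X(x)=\{y\in X\mid L_y(\Ker L_x)\subseteq\im L_x\}$. By Lemma \ref{steps}(2), this subspace is obtained from $x$ with $O(1)$ parameters. Let $p$ and $q$ be the projections onto $(\Ker L_x)^\perp$ and $\im L_x$. For $y\in X(x)$ we have $(1-q)L_y(1-p)=0$, so $\|y\|^2\leq\|L_yp\|^2+\|qL_y\|^2$. Summing over an orthonormal basis of $X(x)$, and using that $L$ is balanced, we get
$$\dim X(x)\leq\tr p+\tr q=2\rk L_x.$$

Complete the list with zeros until its length is a power of $2$. For each dyadic interval $J$ of indices choose $x_J$ in the span of $\{x_j\mid j\in J\}$ with $\rk L_{x_J}$ maximal, taking $x_{\{j\}}=x_j$. The vector attached to the whole interval costs $O(n)$ parameters. If $J'$ is a half of $J$, then $x_{J'}\in X(x_J)$ by the observation of Flanders. Moreover, $\sum_J\dim X(x_J)\leq2M$ when $J$ runs over the dyadic intervals of one length. By Lemma \ref{steps}(3), we pass from one length to the next in one step with $O(n+M)$ parameters.
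\end{proof}

In the next two lemmas we consider a single $G$-grading of $L$. Put $H=B\oplus C$, and extend $L_x$ to $H$ by zero on $C$. The algebra $\End(H)$ is $G$-graded: an operator has degree $g$ if it maps each $H_h$ into $H_{gh}$, and its adjoint then has degree $g^{-1}$.

Let $R$ be a unital graded $*$-subalgebra of $\End(H)$. A \emph{cell} of $R$ is a minimal self-adjoint idempotent $q$ of $R_e$, and we write
$$c(q)=\rk q,\qquad d(q)=\dim Rq.$$
If $r\in Rq$ is homogeneous, then $r^*r\in qR_eq=\CC q$. This has two consequences.

(a) A non-zero homogeneous $r\in Rq$ is injective on $qH$, and $Rr=Rq$. Thus $Rq$ is a graded simple $R$-module.

(b) Let $w$ be a non-zero homogeneous vector of $qH$, or a non-zero homogeneous operator with image in $qH$. The map $r\mapsto rw$ on $Rq$ has a graded kernel, so it is injective by (a). Thus $Rw$ is a graded simple $R$-module of dimension $d(q)$. In particular $d(q)\leq2n$.

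Choose a decomposition $1=\sum_\alpha q_\alpha$ into cells, and define
$$\Psi(R)=\sum_\alpha c(q_\alpha)\log_2\frac{c(q_\alpha)}{d(q_\alpha)}.$$
Two such decompositions are conjugate, up to order, by a unitary element of $R_e$. So $\Psi(R)$ depends only on $R$, and $|\Psi(R)|\leq2n\log_2(2n)$.

A non-zero homogeneous element of $q_\beta Rq_\alpha$ is a multiple of a unitary map $q_\alpha H\to q_\beta H$. Hence the condition $q_\beta Rq_\alpha\neq0$ is an equivalence relation on the indices. For each class $b$, the idempotent $z_b=\sum_{\alpha\in b}q_\alpha$ is central in $R$. We choose one cell $q_b$ in each class, and a homogeneous basis of $Rq_b$. For $g\in G$, let $\mathcal M(b,g)$ be the finite set of linear maps
$$M:X_g\to\End(q_bH),\qquad M(x)=r'^*L_xr,$$
where $r,r'$ belong to this basis and $\deg r'=g\deg r$. The operators $M(x)$ have degree $e$.

\begin{lemma}\label{greedy}
There are homogeneous $x_1,\ldots,x_l\in X$, with $l\leq n$ and $\sum_j\rk L_{x_j}\leq16n\log_2(2n)$, such that the unital $*$-algebra $R$ generated by the $L_{x_j}$ has the following property. For any $g$ and any non-zero $x\in X_g$ there are a class $b$ and a graded subspace $Z\subseteq q_bH$ with $\dim Z>\frac23c(q_b)$, on which the operators $M(x)$, $M\in\mathcal M(b,g)$, and their adjoints act as scalars, not all zero.
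\end{lemma}

\begin{proof}
Denote by $R[x]$ the $*$-algebra generated by $R$ and $L_x$. Start with $R=\CC1$. As long as there is a non-zero homogeneous $x$ with
$$\Psi(R)-\Psi(R[x])\geq\tfrac14\rk L_x,$$
add $x$ to the list and replace $R$ by $R[x]$. The chosen vectors are linearly independent, since each of them enlarges $R$. So the process stops after at most $n$ choices, and the bound on $|\Psi|$ gives the bound on the sum of the ranks.

Let $R$ be the final algebra, $0\neq x\in X_g$ and $\tilde R=R[x]$. Decompose each $q_\alpha$ into cells $\tilde q$ of $\tilde R$, for which $d(\tilde q)$ means $\dim\tilde R\tilde q$. If $\tilde q\leq q_\alpha$, then $d(\tilde q)\geq\dim R\tilde q=d(q_\alpha)$ by (b). Hence all the logarithms in
$$\Psi(R)-\Psi(\tilde R)=\sum_\alpha\sum_{\tilde q\leq q_\alpha}c(\tilde q)\Bigl(\log_2\frac{c(q_\alpha)}{c(\tilde q)}+\log_2\frac{d(\tilde q)}{d(q_\alpha)}\Bigr)$$
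are non-negative. Call $\tilde q\leq q_\alpha$ large if $c(\tilde q)>\frac23c(q_\alpha)$ and $d(\tilde q)<2d(q_\alpha)$. A cell which is not large contributes at least $\frac12c(\tilde q)$ to the sum, and the sum is less than $\frac14\rk L_x$. So these cells have total rank less than $\frac12\rk L_x$. It follows that there are large cells $\tilde q_\alpha\leq q_\alpha$ and $\tilde q_\beta\leq q_\beta$ such that
$$w=\tilde q_\beta L_x\tilde q_\alpha\neq0.$$

By (a) and (b) for $\tilde R$, the space $\tilde Rw=\tilde R\tilde q_\alpha$ has dimension $d(\tilde q_\beta)=d(\tilde q_\alpha)$. It contains the graded simple $R$-modules $R\tilde q_\alpha$ and $Rw$, of dimensions $d(q_\alpha)$ and $d(q_\beta)$. Both dimensions exceed half the dimension of $\tilde Rw$. So the two modules meet non-trivially, and then they are equal. Thus $w=s\tilde q_\alpha$ for some $s\in q_\beta R_gq_\alpha$.

Let $b$ be the class of $\alpha$, and choose a homogeneous $u\in R$ with $u^*u=q_b$ and $uu^*=q_\alpha$. Then $\tilde q=u^*\tilde q_\alpha u$ is a minimal self-adjoint idempotent of $q_b\tilde R_eq_b$, of rank greater than $\frac23c(q_b)$. It is central in this algebra, for otherwise there would be an equivalent idempotent orthogonal to it. So the whole $*$-algebra $q_b\tilde R_eq_b$, which contains all $M(x)$, acts by scalars on $Z=\tilde qH$. Finally, take $r=u$ and $r'=su$ in $Rq_b$. Then $\deg r'=g\deg r$ and
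$$\tilde q\,r'^*L_xr\,\tilde q=u^*w^*wu\neq0.$$
Expanding $r$ and $r'$ in the chosen basis, we see that some $M(x)$ is non-zero on $Z$.
\end{proof}

\begin{lemma}\label{seeds}
Let $R$ be as in Lemma \ref{greedy}, and $t=\lceil\log_2n\rceil$. One can choose homogeneous vectors $v_{b,1},\ldots,v_{b,t}\in q_bH$ for each class $b$ so that, if $H'$ is the $R$-module generated by all of them, the functionals $x\mapsto\langle L_xw,w'\rangle$ with $w,w'\in H'$ span $X^*$.
\end{lemma}

\begin{proof}
Say that a vector $v$ detects $x$ if $\langle L_xrv,r'v\rangle\neq0$ for some $r,r'\in R$. Fix $g$ with $X_g\neq0$. We first construct a chain of subspaces $X_g=K_0\supsetneq K_1\supsetneq\ldots\supsetneq K_m=0$, pairwise distinct classes $b_1,\ldots,b_m$, and graded subspaces $Z_j\subseteq q_{b_j}H$ of dimension greater than $\frac23c(q_{b_j})$, such that any non-zero vector of $Z_j$ detects any element of $K_{j-1}\setminus K_j$.

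Suppose that $K=K_{j-1}\neq0$. Call a class $b$ regular if, for all $y\in K$ and $M\in\mathcal M(b,g)$, the operator $M(y)$ has an eigenspace of dimension greater than $\frac23c(q_b)$. In this case let $\lambda_M(y)$ be the corresponding eigenvalue. Three such eigenspaces always have a non-zero common vector, so $\lambda_M$ is a linear form on $K$. Having an eigenspace of at least a given dimension is a Zariski closed condition on a matrix. Hence a generic $x\in K$ has two properties:
\begin{itemize}
\item if $b$ is not regular, some $M(x)$ with $M\in\mathcal M(b,g)$ has no eigenspace of dimension greater than $\frac23c(q_b)$;
\item if $b$ is regular and $M\in\mathcal M(b,g)$, then $M(x)-\lambda_M(x)$ has maximal rank among the operators $M(y)-\lambda_M(y)$, $y\in K$.
\end{itemize}
Let $b$ and $Z$ be given by Lemma \ref{greedy} for such an $x\neq0$. Then $b$ is regular, and $M(x)$ acts on $Z$ as $\lambda_M(x)$. Both $M(x)-\lambda_M(x)$ and its adjoint vanish on $Z$, so $Z$ lies in the kernel of this operator and is orthogonal to its image. By the observation of Flanders,
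$$\langle M(y)v,v\rangle=\lambda_M(y)\|v\|^2\qquad\text{for any }y\in K,\ v\in Z.$$
We set $b_j=b$, $Z_j=Z$ and $K_j=\bigcap_{M\in\mathcal M(b,g)}\Ker\lambda_M$. Then $x\notin K_j$, and the displayed formula gives the required detection. The class $b$ cannot occur again. Indeed, for $y\in K_j$ each $M(y)$ has a kernel of dimension greater than $\frac23c(q_b)$, so it cannot act as a non-zero scalar on a subspace of dimension greater than $\frac23c(q_b)$. This completes the construction.

We now have at most one subspace $Z_{g,b}\subseteq q_bH$ for each pair $(g,b)$, and at most $n$ degrees $g$ are involved. Fix $b$, and choose $h\in G$ at random with probability $\dim(q_bH)_h/c(q_b)$. The probability that $Z_{g,b}$ has no non-zero vector of degree $h$ is less than $\frac13$. Since $n3^{-t}<1$, there are degrees $h_{b,1},\ldots,h_{b,t}$ such that each $Z_{g,b}$ has a non-zero vector of one of these degrees.

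Consider the vector space of all systems $(v_{b,\tau})$ with $v_{b,\tau}\in(q_bH)_{h_{b,\tau}}$. For a given $g$, the systems whose members together detect all non-zero elements of $X_g$ are defined by a maximal rank condition, so they form a real Zariski open set. This set is not empty: the classes $b_j$ are distinct, so we can include a non-zero vector from each $Z_j$. Choose a system lying in all these open sets. The common kernel of the functionals in the statement is graded, since $H'$ is graded, and it meets each $X_g$ trivially. Hence it is zero.
\end{proof}

\begin{proposition}\label{basis}
Let $N$ gradings of the balanced map $L$ be given. Then a homogeneous basis of $X$ can be obtained in $O(\log n)$ steps with $O(n\log^2n)$ parameters.
\end{proposition}

\begin{proof}
By Lemma \ref{lowrank}, the list $x_1,\ldots,x_l$ of Lemma \ref{greedy} is obtained within these bounds. We show that $O(1)$ further steps and $O(n\log n)$ further parameters suffice.

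By Lemma \ref{steps}(2) we obtain the commutant of the operators $L_{x_j}$ and $L_{x_j}^*$, and then the center of this commutant, which is the center of $R$. It has dimension at most $2n$. Number the classes by $1,2,\ldots$. We obtain the central element $\sum_bb\,z_b$ by Lemma \ref{steps}(3), and then each $z_b$ by Lagrange interpolation. The vectors $v_{b,\tau}$ of Lemma \ref{seeds} lie in the subspaces $z_bH$, and $\sum_{b,\tau}\dim z_bH\leq2nt$. So they are obtained by Lemma \ref{steps}(3) with $O(n\log n)$ parameters. Now Lemma \ref{steps}(4), applied to $L_{x_j}$, $L_{x_j}^*$ and multiplication by $\sqrt{-1}$, gives a homogeneous spanning list of $H'$.

Select $\dim X$ pairs $(w,w')$ from this list for which the functionals $x\mapsto\langle L_xw,w'\rangle$ form a basis of $X^*$. Each of these functionals vanishes on all components of $X$ but one. As the grading is orthogonal, the vectors representing them through the inner product form a homogeneous basis of $X$.
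\end{proof}

\section{The upper bound}\label{supper}

Let $A$ be an $n$-dimensional algebra with an inner product, and let $\Gamma_1,\ldots,\Gamma_N$ be orthogonal group gradings on $A$. The product of $A$ need not be balanced. We first rescale its pieces, so that Proposition \ref{basis} applies to a large enough part of $A$. The fact that the operators $\rho_s$ in the next proof preserve the components is familiar for decompositions into lines, see \cite{lw}.

\begin{lemma}\label{cover}
There is a fixed subspace $X\subseteq A$, graded for all $\Gamma_i$, such that $X^\perp X^\perp\subseteq X$, and a homogeneous spanning list of $X$ can be obtained in $O(\log n)$ steps with $O(n\log^2n)$ parameters.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the $*$-algebra generated by the projections of all $\Gamma_i$. The $\mathcal B$-submodules of $A$ are graded for each $\Gamma_i$, and the $\mathcal B$-linear maps between them preserve degrees. Choose one simple submodule $V^a$ of each isomorphism type. These are pairwise orthogonal; let $V=\bigoplus_aV^a$.

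Call a triple $\varepsilon=(a_1,a_2,a_3)$ admissible if there is a non-zero map $\nu_\varepsilon:V^{a_1}\otimes V^{a_2}\to V^{a_3}$ which is graded for all $\Gamma_i$, and choose one of norm $1$. Choose numbers $w_\varepsilon\geq0$, with the largest possible sum, subject to
\begin{equation}\label{capacity}
\sum_{\varepsilon:\ a_s=a}w_\varepsilon\leq\dim V^a\qquad\text{for any $a$ and any }s\in\{1,2,3\}.
\end{equation}
Call $(s,a)$ saturated if equality holds. By maximality, for any admissible triple at least one of the pairs $(s,a_s)$ is saturated. Let $X$ be the sum of the isotypic components of $A$ of those types $a$ for which some $(s,a)$ is saturated. If $X^\perp X^\perp\not\subseteq X$, then by restricting and projecting the product to simple submodules of $X^\perp$ we get an admissible triple with no saturated pair. Hence $X^\perp X^\perp\subseteq X$.

Regard $\sum_\varepsilon\sqrt{w_\varepsilon}\,\nu_\varepsilon$ as a trilinear form $T$ on $H_1\times H_2\times H_3$, where $H_1=H_2=V$ and $H_3=V^*$, with $(V^*)_g=(V_{g^{-1}})^*$. For each $\Gamma_i$ and homogeneous $x,y,z$, the value $T(x,y,z)$ is zero unless $\deg x\deg y\deg z=e$. This condition is invariant under cyclic permutations. Define $\rho_1\in\End(H_1)$ by
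$$\langle\rho_1x,x'\rangle=\langle T(x,\cdot,\cdot),T(x',\cdot,\cdot)\rangle,$$
and define $\rho_2,\rho_3$ in the same way. If $x$ and $x'$ are homogeneous of different degrees, the two bilinear forms on the right have no non-zero block in common, so they are orthogonal. Thus $\rho_s$ commutes with the projections of all the gradings. By Schur's lemma it acts as a scalar on the $a$-th summand of $H_s$, and its trace there is the left side of \eqref{capacity}. So $\rho_s\leq1$, and $\rho_s=1$ on the sum $X^{(s)}$ of the summands for which $(s,a)$ is saturated.

It follows that the map $X^{(1)}\to\Hom(H_2,H_3^*)$ given by $L_x(y)=T(x,y,\cdot)$ is balanced, and each $\Gamma_i$ gives a grading of it. After a cyclic permutation the same is true for $X^{(2)}$ and $X^{(3)}$. Proposition \ref{basis} gives homogeneous bases of these three spaces. The antilinear identification of $V^*$ with $V$ takes homogeneous vectors to homogeneous vectors. Applying it, and then a fixed basis of $\End_{\mathcal B}(A)$, we get a homogeneous spanning list of $X$.
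\end{proof}

The grading on $X$ need not determine the grading on $A$, but most of the remaining freedom is absorbed by automorphisms.

\begin{lemma}\label{complete}
There are automorphisms $\sigma_i$ of $A$ such that a point of $\mathcal X$ representing $\sigma_i\Gamma_i$ can be obtained in $O(\log n)$ steps with $O(n\log^2n)$ parameters.
\end{lemma}

\begin{proof}
Start with the list given by Lemma \ref{cover}. For each $x$ in it, consider the left and right multiplications by $x$, and the antilinear operator $J_x$ defined by $\langle uv,x\rangle=\langle u,J_xv\rangle$. Add their transposes with respect to the real part of the inner product, and multiplication by $\sqrt{-1}$. Since the grading is orthogonal, all these operators take homogeneous vectors to homogeneous vectors. Let $S$ be the real algebra that they generate. An $S$-submodule generated by homogeneous vectors is a graded complex subspace, and its orthogonal complement is a graded submodule. Hence there are orthogonal decompositions
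$$A=SX\oplus A',\qquad A'=Sv_1\oplus\ldots\oplus Sv_l$$
with homogeneous $v_1,\ldots,v_l$.

Any $S$-linear isometry $\sigma$ of $A'$, extended by the identity on $SX$, is an automorphism of $A$. Indeed, $\sigma$ is unitary, it fixes $X$ pointwise and it preserves $X^\perp$. The equality $\langle\sigma(u)\sigma(v),\sigma(w)\rangle=\langle uv,w\rangle$ holds if one of $u,v,w$ lies in $X$, because $\sigma$ commutes with $S$. If all three lie in $X^\perp$, both sides vanish.

Let $\mathcal C$ be the algebra of real operators $f$ which commute with $S$ and satisfy $f(X)=f^t(X)=0$. It is $\End_S(A')$, extended by zero, and we obtain it by Lemma \ref{steps}(2). Call a symmetric element of $\mathcal C$ general if it is invertible on $A'$ and its eigenspaces in $A'$ are simple $S$-modules. These elements form a dense open subset of the symmetric part of $\mathcal C$. There are finitely many indices $i$, so we can choose a fixed symmetric operator whose orthogonal projection $\theta$ onto $\mathcal C$ is general for any $i$.

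Decompose each $Sv_j$ into orthogonal simple submodules. Isomorphic $S$-submodules of $A'$ are isometric, by polar decomposition. So some $S$-linear isometry $\sigma$ takes this decomposition of $A'$ to the eigenspace decomposition of $\theta$. The operator which is $j$ on $S\sigma(v_j)$ and $0$ on $SX$ is then a polynomial in $\theta$ of degree at most $2n$, and we obtain it with $O(n)$ parameters. Lagrange interpolation gives the subspaces $S\sigma(v_j)$, and Lemma \ref{steps}(3) gives the vectors $\sigma(v_j)$ with $O(n)$ parameters.

These vectors and the members of the initial list are homogeneous for $\sigma\Gamma$, and they generate the $S$-module $A$. The generators of $S$ commute with $\sigma$, so they preserve homogeneity for $\sigma\Gamma$. By Lemma \ref{steps}(4) and (1), we obtain a complex basis of $A$ which is homogeneous for $\sigma\Gamma$. With $n$ more parameters we attach to each basis vector the number of its component. Cramer's rule then gives the projections of $\sigma\Gamma$.
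\end{proof}

We recall Milnor's theorem \cite[Theorem 2]{milnor}: a subset of $\RR^m$ defined by any number of polynomial equations of degree at most $d$ has at most $d(2d-1)^{m-1}$ connected components. We are ready for the main result.

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that an algebra of dimension $n\geq2$ over an algebraically closed field of characteristic zero has at most $\exp(Cn\log^4n)$ group gradings up to equivalence.
\end{theorem}

\begin{proof}
Let $\Gamma_1,\ldots,\Gamma_N$ be pairwise inequivalent group gradings on $A$. The algebra and the gradings are defined over a countable algebraically closed subfield, which embeds in $\CC$. By the Nullstellensatz, equivalence is not affected by extensions of algebraically closed fields. So we may assume that the field is $\CC$ and, by Proposition \ref{inner}, that all $\Gamma_i$ are orthogonal.

By Lemma \ref{complete} there is a formula $P/Q$ in $m=O(n\log^2n)$ real variables, of degree at most $D=n^{O(\log n)}$, whose values include points of $\mathcal X$ lying in $N$ different orbits of $\Aut(A)$. The set
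$$\mathcal Y=\{(\xi,\tau)\in\RR^m\times\RR\mid\tau Q(\xi)=1,\ \tau P(\xi)\in\mathcal X\}$$
is defined by real equations of degree at most $6(D+1)$. The continuous map $\mathcal Y\to\mathcal X$, $(\xi,\tau)\mapsto\tau P(\xi)$, takes each connected component into a single orbit, by Proposition \ref{rigid}. Hence $\mathcal Y$ has at least $N$ connected components, and Milnor's theorem gives
\[N\leq\bigl(12(D+1)\bigr)^{m+1}=\exp\bigl(O(n\log^4n)\bigr).\qedhere\]
\end{proof}

\begin{remark}
Whether a decomposition comes from a group grading depends only on the set of indices of the non-zero blocks of the product, and for a given $n$ there are finitely many such sets. So, for a given $n$, Theorem \ref{upper} is a first order sentence in the language of fields. It therefore holds over algebraically closed fields of characteristic $p$ as soon as $p$ is large enough in terms of $n$.
\end{remark}

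\section{Classification of gradings and structural matrix algebras}\label{sclass}

Let $k$ be algebraically closed of characteristic zero. We recall two notions from \cite{ek}. If $\Gamma$ is a group grading on $A$ with set of non-zero components $\{A_s\mid s\in S\}$, its universal group $U$ is generated by $S$, with a relation $s_1s_2=s_3$ whenever $0\neq A_{s_1}A_{s_2}\subseteq A_{s_3}$. Its Weyl group $W$ consists of the permutations of $S$ induced by those automorphisms of $A$ which permute the components. It is a finite group, and it acts on $U$. We write $\Hom_S(U,G)$ for the set of group morphisms $U\to G$ which are injective on $S$.

\begin{theorem}\label{classification}
Let $A$ be a $k$-algebra of dimension $n\geq2$. There are $N\leq\exp(Cn\log^4n)$ finitely presented groups $U_j$, with generating sets $S_j$ of at most $n$ elements, and finite groups $W_j$ of automorphisms of $U_j$ preserving $S_j$, such that for any group $G$ the isomorphism types of $G$-gradings on $A$ are in bijection with
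$$\coprod_{j=1}^N\Hom_{S_j}(U_j,G)/W_j.$$
The actions of the groups $W_j$ on these sets are free.
\end{theorem}

\begin{proof}
Let $\Gamma_1,\ldots,\Gamma_N$ represent the equivalence classes of group gradings, and take their universal groups and Weyl groups. The bound on $N$ is Theorem \ref{upper}. A $G$-grading is isomorphic to one with the same components as $\Gamma_j$ for exactly one $j$. The $G$-gradings with these components correspond to the elements of $\Hom_{S_j}(U_j,G)$. An isomorphism between two of them permutes the components, so two of them are isomorphic exactly when they lie in one $W_j$-orbit. The action is free because the morphisms are injective on $S_j$.
\end{proof}

\begin{corollary}
The number of isomorphism types of $\ZZ_m$-gradings on $A$ is a quasi-polynomial in $m$, whose degree is the dimension $r$ of a maximal torus of $\Aut(A)$.
\end{corollary}

\begin{proof}
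The number is $\sum_j|\Hom_{S_j}(U_j,\ZZ_m)|/|W_j|$. By inclusion and exclusion, it is a rational combination of finitely many functions $|\Hom(U,\ZZ_m)|$, where $U$ is a factor group of some $U_j$. If the abelianization of $U$ is $\ZZ^b\times\prod_a\ZZ_{d_a}$, this function is $m^b\prod_a\gcd(m,d_a)$. We have $b\leq r$, since $\Hom(U_j,k^*)$ embeds in $\Aut(A)$. On the other hand, a maximal torus gives a $\ZZ^r$-grading whose support generates $\ZZ^r$, and $m^r-O_A(m^{r-1})$ morphisms $\ZZ^r\to\ZZ_m$ are injective on this support.
\end{proof}

Now we show that structural matrix algebras have almost as many gradings as Theorem \ref{upper} allows. Recall that a grading on $M(\rho,k)$ is good if its matrix units are homogeneous.

\begin{proposition}\label{lower}
{\rm(1)} For any $n$ there is an $n$-dimensional structural matrix algebra with at least $\exp((1-o(1))n\log n)$ inequivalent good $\ZZ$-gradings.\\
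{\rm(2)} For any $m\geq2$ there is a structural matrix algebra of dimension $6m-1$ with at least $2^{m-1}$ inequivalent fine gradings.
\end{proposition}

\begin{proof}
(1) Let $m$ be the largest integer with $m^2+2m\leq n$. Take the poset formed by $m$ points lying below $m$ other points, together with $n-m^2-2m$ isolated points. Its algebra has dimension $n$, and any product of two of its $m^2$ non-diagonal matrix units is zero. For each partition of the set of these units, give distinct non-zero degrees to the parts, and degree $0$ to the diagonal. An equivalence between two such gradings preserves the component containing $1$, so it permutes the $e_{ii}$, and then it permutes the lines $ke_{ij}$ accordingly. Thus an equivalence class contains at most $(m!)^2$ of our gradings. The number of partitions of a set with $m^2$ elements is $\exp((1+o(1))m^2\log m^2)$, and the assertion follows.

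(2) Take a path with vertices $1,\ldots,m$ and attach two leaves $y_j,y_j'$ to each vertex $j$. This tree is bipartite, so it is the Hasse diagram of a poset in which each element is minimal or maximal. Its algebra $A$ has dimension $6m-1$. Let $a_j,a_j'$ be the matrix units of the two edges joining $j$ to its leaves. Fix a subset $I\subseteq\{1,\ldots,m\}$. For $j\in I$ consider the automorphism which interchanges $y_j$ and $y_j'$. For $j\notin I$ consider the two automorphisms which change only the sign of $a_j$, respectively of $a_j'$. These involutions commute, and their common eigenspaces form a group grading. Let $\Gamma_I$ be a fine refinement of it.

If $j\in I$, any element of degree $e$ in $\Gamma_I$ has equal diagonal entries at $y_j$ and $y_j'$. If $j\notin I$, then $a_j$ and $a_j'$ are homogeneous. The idempotent $e_{y_jy_j}$, multiplied on the appropriate side, fixes $a_j$ and annihilates $a_j'$, and so does its component of degree $e$. This component therefore has diagonal entries $1$ and $0$ at $y_j$ and $y_j'$. An automorphism of $A$ permutes the diagonal entries by an automorphism of the poset, see \cite{bd}, and this either fixes or reverses the path. So an equivalence class contains at most two of the gradings $\Gamma_I$.
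\end{proof}

Theorem \ref{upper} and Proposition \ref{lower}(1) prove \eqref{main}. The proof of Proposition \ref{lower}(2) is not affected by adding isolated points, so the largest number of fine gradings in dimension $n$ is also $\exp(n^{1+o(1)})$.

\begin{example}
Finiteness fails when any of the hypotheses of Theorem \ref{upper} on the field or on the grading group is dropped.\\
(1) For any non-square $d\in\mathbb Q$, conjugation by a matrix with square $d$ gives a $\ZZ_2$-grading on $M_2(\mathbb Q)$ with neutral component $\mathbb Q(\sqrt d)$. So $M_2(\mathbb Q)$ has infinitely many inequivalent gradings.\\
(2) Let $k$ be algebraically closed of characteristic $p>0$, let $f=xy(x+y)$, and
$$A=k[x,y]/\bigl((f^p)+(x,y)^{3p+1}\bigr).$$
For any basis $u,v$ of the linear forms, $f^p$ is a polynomial in $u^p$ and $v^p$. So $\deg u=0$, $\deg v=1$ defines a $\ZZ_p$-grading on $A$. If $\mathfrak m$ is the maximal ideal, this grading determines the pair of lines $ku,kv$ in $\mathfrak m/\mathfrak m^2$. An automorphism of $A$ preserves the kernel $kf^p$ of the map $\operatorname{Sym}^{3p}(\mathfrak m/\mathfrak m^2)\to\mathfrak m^{3p}$, so it permutes the three linear factors of $f$ up to scalars. Thus $\Aut(A)$ acts on the set of lines through a finite group, and we get infinitely many inequivalent gradings.\\
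(3) Let $k$ be infinite, and write $M_2(k)=V\otimes V^*$. Any decompositions into lines $V=V_1\oplus V_2$ and $V^*=V_1'\oplus V_2'$ give a grading with components $V_i\otimes V_j'$ by the semigroup with product $(i,j)(i',j')=(i,j')$. The lines $V_1,V_2$ and the annihilators of $V_1',V_2'$ are four lines in $V$, whose cross-ratio is invariant under equivalence, up to reordering. So $M_2(k)$ has infinitely many inequivalent semigroup gradings.
\end{example}

\end{document}
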